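\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\omega}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

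\begin{document}

\title{Canonical domains from the two rulings of a coadjoint orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez Torres proved that a dense open subset of any coadjoint orbit of a compact semisimple Lie algebra is real analytically symplectomorphic to a bounded domain of a cotangent bundle, and also to a bounded domain of a hyperbolic orbit. We give a short elementary proof of both theorems. It rests on a single holomorphic Liouville vector field defined by linear algebra: the average of the Euler vector fields of the two affine rulings of the complexified orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an adjoint orbit of a compact semisimple Lie algebra $\fg$, and let $\w$ be its Kostant--Kirillov--Souriau (KKS) symplectic form. Let $\tau$ be an involution of $\fg$, and let $\KK$ be the connected group which integrates its fixed subalgebra. The orbit is a complex flag manifold, on which the complexification $\KK^\C$ acts with a dense open orbit $X^*$.

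The purpose of this paper is to give a simple proof of the following theorem of Mart\'inez Torres \cite[Theorem 1.1]{MT}.

\begin{theorem}\label{thm:canonical}
Suppose that $\sigma=-\tau$ preserves $X$ and that its fixed point set $L\subset X$ is not empty. Then $L$ is a Lagrangian submanifold of $X^*$, and $\tau$ determines a Liouville vector field $Y$ on $X^*$ and a real analytic diffeomorphism
\[
\psi:(X^*,\w,Y,\sigma)\to (D,d\lambda,E,\iota).
\]
Here
\begin{itemize}
\item $D\subset T^*L$ is open, bounded and star-shaped, and contains the zero section;
\item $\lambda$ is the tautological 1-form and $E$ is the Euler vector field;
\item $\iota$ is fiberwise multiplication by $-1$.
\end{itemize}
The map $\psi$ is $\KK$-equivariant, and it intertwines the linear momentum map of $X$ with the canonical momentum map of $T^*L$.
\end{theorem}

The involution also determines a real form $\fh$ of $\fg^\C$. After multiplication by $i$, the orbit $X$ is a real form of a complex adjoint orbit $\cO$ with holomorphic KKS form $\Omega$, and $\w=-\Im\Omega|_X$. A second real form of $\cO$ is a hyperbolic orbit $X^\vee\subset\fh$, whose KKS form is $\Re\Omega|_{X^\vee}$. Let $\theta$ be the conjugation of $\fg^\C$ with respect to $\fg$. Our argument treats the two real forms together, so it also proves the second theorem of \cite{MT}.

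\begin{theorem}\label{thm:duality}
Under the same hypotheses, $Y$ extends to a holomorphic vector field $\Lambda$ on an open subset of $\cO$ containing $X^*\cup X^\vee$. The underlying real vector field restricts to $X^\vee$, and there is a real analytic diffeomorphism onto a bounded domain $D^\vee\subset X^\vee$,
\[
\Psi:(X^*,\w,Y,\sigma)\to (D^\vee,\Re\Omega,\Lambda|_{X^\vee},-\theta),
\]
which near $L$ is the flow of $\Lambda$ for time $i\tfrac{\pi}{2}$. The map $\Psi$ is $\KK$-equivariant and intertwines the linear momentum maps.
\end{theorem}

In \cite[Theorem 1.2]{MT} the field $\Lambda$ is taken to extend $-Y$. We have corrected this sign, since a symplectomorphism must send $Y$ to a Liouville vector field.

For projective spaces and quadrics, symplectomorphisms as in Theorem \ref{thm:canonical} were known earlier \cite{Bir,Au,OU}. Dense Weinstein neighborhoods of real forms of Hermitian symmetric spaces have since been studied by Bimmermann \cite{Bim}. It is also known that $X^\vee$ is symplectomorphic to $T^*L$ \cite{ABB}.

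The only proof of the general theorems that we know of is the original one. There, a K\"ahler potential on $X^*$ is obtained by integrating a closed 1-form, which comes from the theories of holomorphic affine Lagrangian bundles and of LS submanifolds. Its Hessian is computed with roots, and its properness is deduced from a theorem on invariant plurisubharmonic functions. The unstable manifold theorem for normally hyperbolic flows and an extension of Nagano's characterization of cotangent bundles \cite{Na} then give $\psi$. This is done for split $\fh$ and afterwards adapted to other involutions. The domain of $\Lambda$ is found by complexifying $\fg^\C$ a second time.

Our proof needs none of these tools. It uses textbook facts on parabolic subgroups, ordinary differential equations and holomorphic functions, and it has three steps.
\begin{enumerate}
\item We write down $\Lambda$ first, as the average of two Euler vector fields. Its domain, its symmetries and the Liouville equation can be read from the formula.
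\item A product of determinants, continuous on $X$ and vanishing exactly off $X^*$, keeps backward trajectories inside compact subsets of $X^*$.
\item The momentum map decays exponentially along backward trajectories and bounds their speed. So the flow converges to an analytic retraction onto $L$, and the Liouville form, viewed as a family of covectors on $L$, is the map $\psi$.
\end{enumerate}

Several ideas are borrowed. From \cite{MT} come the setting of the ruled complex orbit, the plan of controlling a Liouville vector field by a proper function, the use of the momentum map to prove completeness on $X^\vee$, and the complexification of $\psi$ near $L$. One of our two Euler vector fields, and the set on which both are defined, also appear there. The function in the second step is a form of Calabi's diastasis \cite{Ca} between $y$ and $\sigma(y)$, and its derivative is computed as in Kempf--Ness theory \cite{KN}. Recovering a cotangent bundle from a Liouville form goes back to \cite{Na}; see also \cite[Chapter IV]{GS} and, for the approach by Euler-like vector fields, \cite{Me}. What we add is the formula for $\Lambda$ and the direct arguments that it allows in the other two steps.

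Section \ref{sec:rulings} constructs $\Lambda$. Section \ref{sec:retraction} studies its real flow and proves Theorem \ref{thm:canonical}. Section \ref{sec:rotation} proves Theorem \ref{thm:duality}.

\section{Real forms, rulings, and the Liouville vector field}\label{sec:rulings}

Extend $\tau$ complex linearly to $\fg^\C$, and let $\fg=\fk\oplus i\fs$ be the decomposition into its $\pm1$-eigenspaces. The conjugation $\sigma=\theta\tau$ has fixed point set $\fh=\fk\oplus\fs$. The map $-\tau$ agrees with $\sigma$ on $i\fg$ and with $-\theta$ on $\fh$. Let $\GG^\C$ be the simply connected group of $\fg^\C$, and let $\GG,\KK,\KK^\C,\HH$ be the connected subgroups with Lie algebras $\fg,\fk,\fk^\C,\fh$. We denote by
\[
\mu:\fg^\C=\fk^\C\oplus\fs^\C\to\fk^\C
\]
the projection, which is orthogonal for the Killing form $\langle\cdot,\cdot\rangle$. We put $v^*=-\theta v$. Norms refer to the Hermitian product $(u,v)=\langle u,v^*\rangle$, for which $\ad y$ is self-adjoint when $y\in i\fg$.

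We multiply by $i$ and regard $X$ as a $\GG$-orbit in $i\fg$, so that $L=X\cap\fs$. Fix $x\in L$ and let $\cO=\GG^\C(x)$. For $z\in\cO$ the operator $\ad z$ is diagonalizable with real eigenvalues. Let $\fn_z^+$ and $\fn_z^-$ be the sums of its eigenspaces with positive and with negative eigenvalues. The Killing orthogonal of $\fn_z^\pm$ is the parabolic subalgebra $\fp_z^\pm=\ker(\ad z)\oplus\fn_z^\pm$. Let $\PP^\pm$ be the (connected) parabolic subgroup with Lie algebra $\fp_x^\pm$. We use the following standard facts.
\begin{itemize}
\item The semisimple orbit $\cO$ is a closed complex submanifold of $\fg^\C$, with tangent spaces $T_z\cO=[\fg^\C,z]=\fn_z^+\oplus\fn_z^-$.
\item One has $\PP^\pm(x)=x+\fn_x^\pm$. Hence the affine space $z+\fn_z^\pm$ lies in $\cO$, and $\fn^\pm$ is constant along it. These spaces form the two \emph{rulings} of $\cO$.
\item The map $g\cdot x\mapsto g\PP^+$, $g\in\GG$, identifies $X$ with $\GG^\C/\PP^+$. This extends the action of $\GG$ on $X$ to an action $(g,y)\mapsto g\star y$ of $\GG^\C$, with isotropy algebra $\fp_y^+$ at $y$. This is the action which defines $X^*$.
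\end{itemize}
The holomorphic KKS form is
\begin{equation}\label{eq:KKS}
\Omega_z([u,z],w)=\langle u,w\rangle,\qquad u\in\fg^\C,\quad w\in T_z\cO.
\end{equation}
It vanishes on each space $z+\fn_z^\pm$, because $\fn_z^\pm=[\fn_z^\pm,z]$ is isotropic for the Killing form.

The conjugations $\sigma$ and $-\theta$ fix $x$, so they preserve $\cO$, and
\begin{equation}\label{eq:symmetries}
\sigma(\fn_z^\pm)=\fn_{\sigma z}^\pm,\qquad (\fn_z^\pm)^*=\fn_{z^*}^\mp.
\end{equation}
The fixed point set of $-\theta$ is $X$, since $\cO=\GG(x+\fn_x^+)$ and $(\fn_x^+)^*=\fn_x^-$. The fixed point set of $\sigma$ is $X^\vee=\cO\cap\fh$; we check in Section \ref{sec:rotation} that it is the single orbit $\HH(x)$. By \eqref{eq:KKS}, $\Omega$ is imaginary on $X$ and real on $X^\vee$, which gives the symplectic forms $\w=-\Im\Omega|_X$ and $\Re\Omega|_{X^\vee}$. On both real forms $-\tau$ is an anti-symplectic involution. Its fixed point set is the zero set of $\mu$, which in both cases is $\cO\cap\fs=L$. Thus $L$ is a compact real analytic Lagrangian submanifold of $X$ and of $X^\vee$.

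Consider the open sets
\[
\cA^\pm=\{z\in\cO\mid \fn_z^\pm\cap\fs^\C=0\},\qquad \cB=\cA^+\cap\cA^-.
\]
A point $z$ lies in $\cA^\pm$ exactly when $\mu$ is injective on $\fn_z^\pm$. Taking orthogonals, this is equivalent to
\begin{equation}\label{eq:span}
\fk^\C+\fp_z^\pm=\fg^\C.
\end{equation}

\begin{lemma}\label{lem:open}
We have $X^\vee\subset\cB$, $\ \cA^\pm=\KK^\C(x+\fn_x^\pm)$, and $X\cap\cB=X^*$. In particular, $L\subset X^*$.
\end{lemma}

\begin{proof}
If $z\in X^\vee$, then $\fn_z^\pm\cap\fs^\C$ is $\sigma$-stable, so it is spanned by $\fn_z^\pm\cap\fs$. This space is zero, because the Killing form vanishes on $\fn_z^\pm$ and is positive definite on $\fs$. Hence $X^\vee\subset\cB$, and in particular $x\in\cB$.

By \eqref{eq:span}, $g\cdot x\in\cA^\pm$ if and only if the vector fields of $\fk^\C$ span the tangent space of $\GG^\C/\PP^\pm$ at $g\PP^\pm$. The points where they span form the complement of a proper analytic subset. This complement is dense and connected, and it is a union of open $\KK^\C$-orbits. So it is a single orbit, that of $e\PP^\pm$. Therefore $\cA^\pm=\KK^\C\PP^\pm(x)$ and $X\cap\cA^+=X^*$. Finally, $X\cap\cA^-=X\cap\cA^+$ by \eqref{eq:symmetries}.
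\end{proof}

For $z\in\cA^\pm$ there is a unique vector $E^\pm(z)$ such that
\begin{equation}\label{eq:Euler}
E^\pm(z)\in\fn_z^\pm,\qquad \mu(E^\pm(z))=\mu(z).
\end{equation}
Indeed, if $z=k\cdot(x+n)$ as in Lemma \ref{lem:open}, then $k\cdot n$ is a solution, and $\mu$ is injective on $\fn_z^\pm$. Geometrically, the affine space $z+\fn_z^\pm$ meets $\fs^\C$ in one point, and $E^\pm$ is its Euler vector field centered at that point. We define
\begin{equation}\label{eq:Lambda}
\Lambda=\tfrac12\,(E^++E^-)\qquad\text{on }\cB.
\end{equation}
This does not depend on the choice of $x$. We view vector fields as maps to $\fg^\C$, and so we use one symbol for a holomorphic vector field and for the underlying real one.

\begin{proposition}\label{pro:Lambda}
The vector field $\Lambda$ has the following properties:
\begin{enumerate}[(i)]
\item It is holomorphic and invariant under $\KK^\C$, $\sigma$ and $-\theta$. In particular, it is tangent to $X^*$ and to $X^\vee$.
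\item It satisfies $\mu(\Lambda(z))=\mu(z)$, and on each compact subset of $\cB$ there is a constant $C>0$ such that $|\Lambda(z)|\le C|\mu(z)|$.
\item It is a Liouville vector field: $\cL_\Lambda\Omega=\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\cA^\pm$ the map $\mu$ is an isomorphism from the holomorphic vector bundle $\fn^\pm$ onto a subbundle of $\cA^\pm\times\fk^\C$. Its inverse is holomorphic, is bounded over compact sets, and sends $\mu(z)$ to $E^\pm(z)$. This proves (ii) and shows that $E^\pm$ is holomorphic. By \eqref{eq:symmetries} and the uniqueness in \eqref{eq:Euler}, the fields $E^+$ and $E^-$ are preserved by $\KK^\C$ and by $\sigma$, and are exchanged by $-\theta$. This proves (i).

For (iii) it suffices to show that $\eta=\cL_{E^\pm}\Omega-\Omega$ vanishes. Let $u\in\fk^\C$. By \eqref{eq:KKS}, the contraction of $\Omega$ with the vector field $[u,z]$ is the differential of the function $\langle u,z\rangle$. The field $E^\pm$ commutes with $[u,z]$, and by \eqref{eq:Euler}
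\[
\cL_{E^\pm}\langle u,z\rangle=\langle u,E^\pm(z)\rangle=\langle u,z\rangle .
\]
Hence $[\fk^\C,z]$ lies in the kernel of $\eta_z$. Moreover $\eta$ vanishes on $z+\fn_z^\pm$, because $\Omega$ does and $E^\pm$ is tangent to this space. By \eqref{eq:span} we have $T_z\cO=[\fk^\C,z]+\fn_z^\pm$, so $\eta=0$.
\end{proof}

The Liouville vector field of Theorem \ref{thm:canonical} is $Y=\Lambda|_{X^*}$.

\section{Determinants, the backward flow, and the cotangent bundle}\label{sec:retraction}

We first show that backward trajectories of $Y$ stay away from $X\setminus X^*$.

\begin{proposition}\label{pro:proper}
There is a smooth function $h$ on $X^*$ with compact sublevel sets such that $dh(Y)\ge0$.
\end{proposition}

\begin{proof}
For a subspace $V\subset\fg^\C$ with basis $e_1,\dots,e_d$, the number
\[
\delta(V)=\frac{\bigl|\det\bigl[\langle e_k,\tau e_l\rangle\bigr]\bigr|}{\det\bigl[(e_k,e_l)\bigr]}
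\]
is independent of the basis and continuous in $V$. The numerator does not change when an element of $\KK^\C$ is applied to the basis.

Let $a_1>\dots>a_m$ be the eigenvalues of $\ad x$, and put $c_j=a_j-a_{j+1}>0$. For $y\in X$ let $V_j(y)$ be the sum of the eigenspaces of $\ad y$ for $a_1,\dots,a_j$. Since $\PP^+$ preserves $V_j(x)$, we have $V_j(g\star y)=g\cdot V_j(y)$ for all $g\in\GG^\C$. Define a continuous function on $X$ by
\[
f(y)=\prod_{j<m}\delta(V_j(y))^{c_j}.
\]
Each $V_j(x)$ has a basis in $\fh$, where $\tau v=-v^*$. So $f(x)=1$, and therefore $f>0$ on $X^*=\KK^\C\star x$. If $y\notin X^*$, then $\fn_y^+$ contains a non-zero vector $e\in\fs^\C$, and $\langle\fn_y^+,\tau e\rangle=-\langle\fn_y^+,e\rangle=0$. As $\fn_y^+$ is one of the $V_j(y)$, we get $f(y)=0$. Because $X$ is compact, the smooth function $h=-\log f$ on $X^*$ has compact sublevel sets.

Fix $y\in X^*$ and put $n=E^+(y)$. We claim that
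\begin{equation}\label{eq:dh}
\frac{d}{dt}\Big|_{t=0}h(\exp(tu)\star y)=2\Re\langle n,u\rangle,\qquad u\in\fg^\C.
\end{equation}
Both sides are real linear in $u$ and vanish on $\fp_y^+$, so by \eqref{eq:span} we may take $u\in\fk^\C$. Then only the denominators vary. In an orthonormal basis of $V_j(y)$, the logarithmic derivative of the $j$th denominator is $2\Re\sum_k([u,e_k],e_k)=2\Re\tr(\Pi_j\ad u)$, where $\Pi_j$ is the orthogonal projection onto $V_j(y)$. Now $\sum_jc_j\Pi_j=\ad y-a_m\mathrm{Id}$ and $\tr\ad u=0$. So the left-hand side of \eqref{eq:dh} is $2\Re\langle y,u\rangle$, which equals $2\Re\langle n,u\rangle$ by \eqref{eq:Euler}.

Finally, write $n=\sum_{a>0}n_a$ with $[y,n_a]=an_a$, so that $[y,n_a^*]=-an_a^*$. Since $E^-(y)=n^*$,
\[
Y(y)=\tfrac12(n+n^*)=[u,y],\qquad\text{where }\ u=\sum_{a>0}\frac{n_a^*-n_a}{2a}\in\fg.
\]
Thus \eqref{eq:dh} gives $dh_y(Y)=\sum_{a>0}|n_a|^2/a\ge0$.
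\end{proof}

In the next two propositions $(M,\w_M)$ stands for either $(X^*,-\Im\Omega)$ or $(X^\vee,\Re\Omega)$. Let $\phi_t$ be the flow of $\Lambda$ for real time, and let $\alpha=\w_M(\Lambda,\cdot)$. By Proposition \ref{pro:Lambda}, the flow fixes $L$ pointwise and
\begin{equation}\label{eq:scaling}
d\alpha=\w_M,\qquad \phi_t^*\alpha=e^t\alpha,\qquad \mu\circ\phi_t=e^t\mu,
\end{equation}
where the last identity holds in all of $\cB$. We also note that, since $\langle z,z\rangle=|x|^2$ on $\cO$,
\begin{equation}\label{eq:norm}
|z|^2=|x|^2+2|\mu(z)|^2,\qquad z\in X^\vee.
\end{equation}

\begin{proposition}\label{pro:retraction}
The maps $\phi_{-t}:M\to M$ are defined for all $t\ge0$. As $t\to\infty$ they converge pointwise, together with their differentials, to a real analytic submersion $r:M\to L$ which is the identity on $L$.
\end{proposition}

\begin{proof}
Each backward trajectory stays in a compact subset of $M$. For $X^*$ this is Proposition \ref{pro:proper}. For $X^\vee$, which is closed in $\fh$, it follows from \eqref{eq:scaling} and \eqref{eq:norm}. So the trajectory exists for all time. As $\mu$ tends to zero along it, so does the distance to $L$.

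Choose $\epsilon>0$ such that the compact set $N=\{z\in\cO\mid\dist(z,L)\le\epsilon\}$ lies in $\cB$, and let $C$ be its constant in Proposition \ref{pro:Lambda}(ii). As long as the backward trajectory of a point $z$ remains in $N$, we have
\begin{equation}\label{eq:speed}
\Bigl|\frac{d}{dt}\phi_{-t}(z)\Bigr|=|\Lambda(\phi_{-t}(z))|\le Ce^{-t}|\mu(z)|,
\end{equation}
so its length is at most $C|\mu(z)|$. Hence a backward trajectory which starts in the open neighborhood
\[
U=\{z\in\cO\mid \dist(z,L)+C|\mu(z)|<\epsilon\}
\]
of $L$ never leaves $N$. By \eqref{eq:speed}, the holomorphic maps $\phi_{-t}:U\to\fg^\C$ converge uniformly. By Weierstrass's theorem the limit is holomorphic and the differentials converge too.

Every point of $M$ has a neighborhood which some $\phi_{-T}$ maps into $U$. So $r=\lim\phi_{-t}:M\to L$ exists and is real analytic, and $d\phi_{-t}\to dr$. Since $r$ is the identity on $L$, it is a submersion near $L$. Since $r=r\circ\phi_{-T}$ for all $T\geq 0$, it is a submersion everywhere.
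\end{proof}

We identify $\fk^*$ with $\fk$ by means of $-\langle\cdot,\cdot\rangle$. The linear momentum maps are then $i\mu$ on $X$ and $\mu$ on $X^\vee$. The canonical momentum map $\nu:T^*L\to\fk^*$ is given by $\nu(\xi)(u)=\xi([u,l])$ for $\xi\in T_l^*L$.

\begin{proposition}\label{pro:embedding}
There is a unique symplectic open embedding $\psi_M:M\to T^*L$ which is the identity on $L$ and takes $\Lambda$ to $E$. It is real analytic and $\KK$-equivariant, and its image is star-shaped. It takes $-\tau$ to $\iota$, and $\nu\circ\psi_M$ is the linear momentum map of $M$.
\end{proposition}

\begin{proof}
Let $z\in M$ and $v\in T_zM$. By \eqref{eq:scaling},
\[
\alpha_z(v)=\w_M\bigl(e^t\Lambda(\phi_{-t}(z)),\,d\phi_{-t}(v)\bigr),\qquad t\ge0.
\]
As $t\to\infty$ the base point tends to $r(z)$, the first argument stays bounded by \eqref{eq:speed}, and the second tends to $dr(v)$. Hence $\alpha_z$ vanishes on $\ker dr_z$. Because $r$ is an analytic submersion, the equation
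\begin{equation}\label{eq:psi}
\alpha_z=\psi_M(z)\circ dr_z,\qquad \psi_M(z)\in T^*_{r(z)}L,
\end{equation}
defines a real analytic map $\psi_M:M\to T^*L$. It is the identity on $L$, where $\Lambda$ vanishes.

By the definition of the tautological form, \eqref{eq:psi} says that $\psi_M^*\lambda=\alpha$. So $\psi_M^*d\lambda=\w_M$. As $\dim M=2\dim L$, the map $\psi_M$ is a local symplectomorphism. It takes $\Lambda$ to $E$, since these fields are the symplectic duals of $\alpha$ and $\lambda$. Thus
\begin{equation}\label{eq:conjugacy}
\psi_M(\phi_{-t}(z))=e^{-t}\psi_M(z),
\end{equation}
and the image is open and star-shaped. Suppose that $\psi_M(z)=\psi_M(z')$. Then $\phi_{-t}(z)$ and $\phi_{-t}(z')$ have the same image, and they converge to the same point $r(z)=r(z')$, near which $\psi_M$ is injective. So they coincide for large $t$, and $z=z'$.

Any embedding as in the first sentence of the statement pulls $\lambda$ back to $\alpha$ and satisfies \eqref{eq:conjugacy}. Letting $t\to\infty$ shows that it covers $r$, so it is given by \eqref{eq:psi}. This proves uniqueness. Applying uniqueness to $k^{-1}\circ\psi_M\circ k$, for $k\in\KK$, and to $\iota\circ\psi_M\circ(-\tau)$ gives the two symmetries.

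Finally, let $u\in\fk$. Since $r$ is $\KK$-equivariant, \eqref{eq:psi} gives $\nu(\psi_M(z))(u)=\alpha_z([u,z])$. By \eqref{eq:KKS},
\[
\Omega_z(\Lambda(z),[u,z])=-\langle\Lambda(z),u\rangle=-\langle\mu(z),u\rangle .
\]
The form $\w_M$ is the restriction of $i\Omega$ when $M=X^*$, and of $\Omega$ when $M=X^\vee$. So $\nu\circ\psi_M$ equals $i\mu$ and $\mu$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Take $\psi=\psi_{X^*}$ and $D=\psi(X^*)$. After Lemma \ref{lem:open} and Proposition \ref{pro:embedding}, it only remains to see that $D$ is bounded. For $l\in L$ we have $T_lL=[\fg,l]\cap\fs=[\fk,l]$. So $\nu$ is linear and injective on each fiber and, $L$ being compact, it is proper. The set $\nu(D)$ lies in the compact set $i\mu(X)$. Hence $D$ is bounded.
\end{proof}

\begin{remark}
Let $\varsigma$ be the $(1,0)$-form on $X^*$ whose value on the vector generated by $u\in\fg^\C$ at $y$ is $\langle E^+(y),u\rangle$. Equations \eqref{eq:dh} and \eqref{eq:KKS} give $\varsigma=\partial h$ and $\alpha=\Im\varsigma$. So $\w=i\partial\bar\partial h$, and $Y$ is half the gradient of $h$. The potential in \cite[Section 3]{MT} is, up to normalization, a primitive of $\Re\varsigma$. Thus $Y$ is the vector field considered there and, by uniqueness, $\psi$ is the same map.
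\end{remark}

\begin{example}
For $\fg=\mathfrak{su}(2)$ and $\fk=\mathfrak{so}(2)$ there are linear coordinates in which $\cO$ is the quadric $z_1^2+z_2^2+z_3^2=1$, the sphere $X$ is its set of real points, and $\fs^\C=\{z_3=0\}$. The rulings are the two families of lines of the quadric. The two lines through $z\in\cB$ meet $\fs^\C$ in two points, whose midpoint is $(z_1,z_2,0)/(z_1^2+z_2^2)$. Therefore
\[
\Lambda(z)=z-\frac{(z_1,z_2,0)}{z_1^2+z_2^2}.
\]
On the sphere without its poles, $r$ is the projection to the equator along meridians, and $\psi$ is Archimedes' projection to the cylinder.
\end{example}

\section{The hyperbolic orbit and imaginary time}\label{sec:rotation}

Proposition \ref{pro:embedding} places $X^*$ and $X^\vee$ in the same cotangent bundle. The map $\Psi$ is the comparison of the two embeddings.

\begin{proof}[Proof of Theorem \ref{thm:duality}]
The extension of $Y$ is the field \eqref{eq:Lambda}. By \eqref{eq:scaling} and \eqref{eq:norm}, its trajectories in $X^\vee$ are bounded on bounded time intervals, so it is complete there. The image of $\psi^\vee=\psi_{X^\vee}$ is then a neighborhood of the zero section which is invariant under all positive dilations, so it is the whole of $T^*L$. In particular $X^\vee$ is connected, because $L=r(X^*)$ is. The $\HH$-orbits in $X^\vee$ are open, since $T_zX^\vee=[\fg^\C,z]\cap\fh=[\fh,z]$. Hence $X^\vee=\HH(x)$.

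Define
\[
\Psi=(\psi^\vee)^{-1}\circ\psi,\qquad D^\vee=\Psi(X^*).
\]
By Proposition \ref{pro:embedding}, $\Psi$ is a $\KK$-equivariant real analytic symplectomorphism onto the connected open set $D^\vee$. It takes $Y$ to $\Lambda|_{X^\vee}$ and $\sigma$ to $-\theta$, and it satisfies $\mu\circ\Psi=i\mu$. By \eqref{eq:norm}, $|\Psi(y)|^2\le3|x|^2$ for all $y\in X^*$, so $D^\vee$ is bounded.

It remains to identify $\Psi$ near a point $l\in L$. Take real analytic coordinates $q$ on $L$ centered at $l$, and transfer the cotangent coordinates $(q,p)$ to $X$ by $\psi$. Since $X$ is a real form of $\cO$, they extend to holomorphic coordinates on a neighborhood $\Delta\subset\cB$ of $l$, which we take to be a small polydisc centered at the origin. The identities
\[
\Lambda=\sum_jp_j\frac{\partial}{\partial p_j},\qquad
i\Omega=\sum_jdp_j\wedge dq_j,\qquad
\sigma(q,p)=(\bar q,-\bar p)
\]
hold at real points by Theorem \ref{thm:canonical}, and hence on $\Delta$ by the identity theorem. So the flow of $\Lambda$ for complex time $w$, with $\Re w\le0$, is defined on $\Delta$ and is given by $(q,p)\mapsto(q,e^wp)$.

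The set $X^\vee\cap\Delta$ consists of the points $(q,ip')$ with $q$ and $p'$ real. There the retraction is $r(q,ip')=(q,0)$, and the Liouville form is
\[
\alpha=\Re\,\Omega(\Lambda,\cdot)=\Re\Bigl(-i\sum_jp_j\,dq_j\Bigr)=\sum_jp_j'\,dq_j .
\]
By \eqref{eq:psi}, $\psi^\vee(q,ip')$ is the covector with coordinates $(q,p')$. Therefore $\Psi(q,p)=(q,ip)$ at the real points of $\Delta$, and this is the flow of $\Lambda$ for time $i\tfrac{\pi}{2}$.
\end{proof}

\end{document}
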